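\documentclass{amsart}
\usepackage{amssymb,amsmath,esint}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{crlr}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\osc}{\operatorname*{osc}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\M}{\mathcal{M}}

\begin{document}

\title[Weighted estimates for layers at an arbitrary angle]{Weighted $L^p$-estimates for elliptic equations with measurable layers meeting the boundary at an arbitrary angle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The known global weighted gradient estimates for elliptic equations with coefficients measurable in one variable require the layers to be parallel to the boundary. We remove this requirement in a class of domains containing all convex and all sufficiently flat Reifenberg domains. For $1<p<\infty$ we give a condition on an $A_p$ weight, in terms of its mass on tubes of codimension two, that yields the estimate for every orientation of the layers. In each $C^1$ domain the condition is also necessary. For symmetric coefficients the unweighted estimate holds for $4/3\le p\le4$ in every dimension, and no larger range works for all ellipticity constants. If a certain misalignment number is small, no tube condition is needed. Morrey and H\"older estimates follow.
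\end{abstract}

\maketitle

\section{Introduction}

We study the gradient of the solution to the Dirichlet problem
\begin{equation}\label{P}
\dv(A(x)Du)=\dv F\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega,
\end{equation}
in a laminated medium whose layers may cross the boundary. Here $\Omega\subset\R^n$, $n\ge2$, is a bounded domain and $A$ is a real measurable matrix with
\begin{equation}\label{ell}
A(x)\xi\cdot\xi\ge\nu|\xi|^2,\qquad |A(x)\xi|\le L|\xi|\qquad(x,\xi\in\R^n).
\end{equation}
The question is for which exponents $p$ and weights $w$ one has
\begin{equation}\label{est}
\int_\Omega|Du|^pw\,dx\le c\int_\Omega|F|^pw\,dx.
\end{equation}
For $p=2$ and $w=1$ this is the energy inequality. For other $p$, assumption \eqref{ell} alone is in general insufficient \cite{Me}.

Byun and Palagachev \cite{BP}, building on \cite{BW}, proved \eqref{est} for $p>2$ and $w\in A_{p/2}$. They assume that $\Omega$ is Reifenberg flat and that, on each small ball, $A$ is close in mean to a measurable function of one variable. Dong and Kim \cite{DK} reached all $p\in(1,\infty)$ and all $w\in A_p$, even for higher order systems, in the presence of a large zeroth order term. For coefficients with small oscillation in all variables, see \cite{AMP} for $A_p$ weights, \cite{SWW} for sparse bounds, and \cite{JLW} for quasiconvex domains.

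In \cite{BP,BW,DK} the measurable variable must be the \emph{normal} one near the boundary. This excludes even a ball cut by a plane into two different materials. The restriction cannot simply be deleted: Dong and Kim \cite[Section 3]{DK2} gave, for each $p>2$, a nonsymmetric two-layer counterexample in a half-plane. Positive results for crossing layers are known in special situations. For piecewise constant coefficients in certain three-dimensional polyhedra, $W^{1,q}$-regularity holds for some $q>3$ \cite{MERS,EKRS}. A single interface satisfying compatibility conditions is treated in \cite{Dr}. An exact laminate transversal to the boundary of a half-space falls under the theory of $t$-independent coefficients \cite{JK,KKPT,BM}. For symmetric matrices that theory reaches $p=4$ in the plane, but not in higher dimensions.

In this paper the direction of the layers is unrelated to the boundary, and it may change with the point and the scale. We prove the following.
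\begin{itemize}
\item Estimate \eqref{est} holds for $1<p<\infty$ and $w\in A_p$ whenever a misalignment number is small. This number vanishes under the hypotheses of \cite{BP}, but also for some layers that cross the boundary.
\item For arbitrary misalignment, \eqref{est} holds if $w$ and its dual weight satisfy an explicit tube condition at the boundary.
\item In every $C^1$ domain, the tube condition characterizes the $A_p$ weights for which \eqref{est} holds for all such coefficients, both in the symmetric class and in the general class.
\end{itemize}
For symmetric coefficients and $w=1$ the resulting range is exactly $4/3\le p\le4$, in every dimension. Sharpness refers here to statements valid for all ellipticity constants. For fixed $L/\nu$ our range is slightly larger, and we do not determine its best endpoints.

The limiting problem at the boundary no longer has Lipschitz solutions, so the comparison scheme of \cite{BP} does not apply there. We construct instead a barrier depending on two variables. It is estimated by means of quasiregular maps and a Rellich-type identity in the spirit of Dahlberg \cite{Da} and Jerison--Kenig \cite{JK}, in a form that is uniform in the angle. We then iterate a weighted decay estimate over boundary points with nearly equal normals, and conclude through the Green function. In the interior we use the method of Caffarelli and Peral \cite{CP}. Necessity rests on the Helson--Szeg\H{o} theorem, whose link with Lipschitz domains goes back to Kenig \cite{Ke}.

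Section~\ref{s2} states the results. Section~\ref{s3} treats the limiting problem, and Section~\ref{s4} the perturbation argument. The weighted estimate is proved in Section~\ref{s5} and its converse in Section~\ref{s6}. Section~\ref{s7} contains the application to Morrey spaces.

\section{Main result}\label{s2}

We use the following notation.
\begin{enumerate}
\item $B_r(z)$ is an open ball, $\lambda Q$ is the concentric dilate of a cube $Q$, and $\M$ is the uncentered Hardy--Littlewood maximal operator.
\item $d(x)=\operatorname{dist}(x,\partial\Omega)$ for $x\in\R^n$.
\item A \emph{laminate} is a matrix $\bar A(x)=a(x\cdot e)$ satisfying \eqref{ell}, where $|e|=1$ and $a$ is measurable. If $N$ is a unit vector making the angle $\theta$ with $e$, we put
\[
\kappa(\bar A,N)=\sin\theta\,\max\Big\{\osc_{t}\,\big(e\cdot a(t)N\big),\ \osc_t\,\big(N\cdot a(t)e\big)\Big\},
\]
where $\osc$ is the essential oscillation.
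\end{enumerate}

\begin{defin}\label{layered}
The pair $(A,\Omega)$ is \emph{$(\delta,R)$-layered} if the following hold for $0<r\le R$.

(i) For each $B_r(y)\subset\Omega$ there is a laminate $\bar A$ with $\fint_{B_r(y)}|A-\bar A|\le\delta$.

(ii) For each $z\in\partial\Omega$ there are a unit vector $N$ and a laminate $\bar A$ with
\begin{equation}\label{flat}
\Omega\cap B_r(z)\subset\{(x-z)\cdot N>-\delta r\},\qquad
\int_{\Omega\cap B_r(z)}|A-\bar A|\le\delta|B_r|.
\end{equation}
The pair has \emph{misalignment at most $\kappa$} if the choices in (ii) can always be made with $\kappa(\bar A,N)\le\kappa$.
\end{defin}

\begin{rem}
1. A pair that is $(\delta,R)$-vanishing of codimension $1$ in the sense of \cite{BP} is $(c_n\delta,R)$-layered with $e=N$ in (ii). Its misalignment is therefore zero. The number $\kappa(\bar A,N)$ also vanishes for isotropic layers perpendicular to the boundary.

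2. Any laminate in any bounded convex domain is $(\delta,R)$-layered for all $\delta,R>0$. Laminates in $\delta$-Reifenberg flat domains are covered as well.

3. If $A$ is symmetric, we take $\bar A$ symmetric by passing to its symmetric part.

4. We always assume $\delta\le1/40$. Then $|B_r(z)\setminus\Omega|\ge c_n|B_r|$ for $z\in\partial\Omega$ and $r\le R$.
\end{rem}

Let $1<p<\infty$ and $p'=p/(p-1)$. For a weight $w$ write $w'=w^{-1/(p-1)}$, $w(E)=\int_Ew$, and $\|\cdot\|_{p,w}$ for the norm of $L^p_w(\Omega)$. Recall that $w\in A_p$ if $[w]_p=\sup_B(\fint_Bw)(\fint_Bw')^{p-1}<\infty$. In that case $w'\in A_{p'}$, $w$ is doubling, $\M$ is bounded on $L^p_w(\R^n)$, and $w\in A_{p-\varepsilon}$ for some $\varepsilon>0$. Moreover, there are $\gamma\ge1$ and $\beta\in(0,1]$ such that
\begin{equation}\label{Ainf}
w(E)\le\gamma\,(|E|/|Q|)^\beta\,w(Q)\qquad(E\subset Q)
\end{equation}
for all balls and cubes $Q$, and likewise for $w'$. All constants here depend only on $n,p,[w]_p$; see \cite{St}. We write $w\in RH_q$ if $(\fint_Bw^q)^{1/q}\le c\fint_Bw$ for all balls. The space $W^{1,p}_{0,w}(\Omega)$ is the closure of $C_c^\infty(\Omega)$ under $\|u\|_{p,w}+\|Du\|_{p,w}$.

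Given $z\in\partial\Omega$, $r>0$, $\rho\in(0,1)$ and orthonormal vectors $N,\tau$, define the disjoint tubes
\[
T_j=\{x\in B_r(z):\ d(x)<\rho r,\ |(x-z)\cdot N|<\rho r,\ j\rho r\le(x-z)\cdot\tau<(j+1)\rho r\}.
\]

\begin{defin}
Let $s>1$ and $1/m=\max\{1-p/s,0\}$. We write $w\in\mathcal T_{p,s}$, with constants $\Lambda,R$, if
\begin{equation}\label{tube}
\big\|(w(T_j))_{j\in\mathbb Z}\big\|_{\ell^m}\le\Lambda\rho^{p/s}\,w(B_r(z))
\end{equation}
for all $z,\rho,N,\tau$ as above and all $r\le R$.
\end{defin}

For $p\ge s$ this says simply that each tube has mass at most $\Lambda\rho^{p/s}w(B_r(z))$. In all cases, \eqref{tube} is equivalent by duality to
\begin{equation}\label{tube2}
\sum_j\xi_j^p\,w(T_j)\le\Lambda\Big(\rho\sum_j\xi_j^s\Big)^{p/s}w(B_r(z))\qquad\text{for all }\xi_j\ge0.
\end{equation}
Since at most $4/\rho$ tubes are nonempty, the class $\mathcal T_{p,s}$ grows with $s$.

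\begin{thm}\label{main}
Let $1<p<\infty$ and $w\in A_p$. There are constants $c_0(\nu,L)>0$, $s_1(\nu,L,p)>1$ and $s_2(\nu,L)>2$ with the following property. Let $(A,\Omega)$ be $(\delta,R)$-layered, and assume one of these conditions:
\begin{enumerate}
\item[(a)] the misalignment is at most $\kappa_0=\beta/(2c_0\max\{p,p'\})$;
\item[(b)] $A$ is symmetric, and $w\in\mathcal T_{p,s}$, $w'\in\mathcal T_{p',s}$ with constants $\Lambda,R$ for some $s<s_2$;
\item[(c)] $w\in\mathcal T_{p,s}$, $w'\in\mathcal T_{p',s}$ with constants $\Lambda,R$ for some $s<s_1$.
\end{enumerate}
Suppose that $\delta$ is small enough in terms of $n,\nu,L,p,[w]_p$ and, in cases {\rm(b)} and {\rm(c)}, of $s,\Lambda$. Then for each $F\in L^p_w(\Omega;\R^n)$ problem \eqref{P} has a unique weak solution $u\in W^{1,p}_{0,w}(\Omega)$, and
\begin{equation}\label{mainest}
\|Du\|_{p,w}+\|u/d\|_{p,w}\le c\,\|F\|_{p,w}.
\end{equation}
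The constant $c$ depends on the same quantities and on $\diam\Omega/R$. If also $F\in L^2$, then $u$ is the $H^1_0$ solution.
\end{thm}

Case (a) contains the main theorem of \cite{BP}, because $A_{p/2}\subset A_p$. Cases (b) and (c) have the following converse.

\begin{thm}\label{char}
Let $\Omega$ be a bounded $C^1$ domain, $1<p<\infty$ and $w\in A_p$. The following are equivalent.
\begin{enumerate}
\item[(I)] For all $0<\nu\le L$ there is $\delta>0$, and for each $R>0$ there is $c$, such that \eqref{est} holds for the $H^1_0$ solution whenever $F$ is bounded, $A$ is symmetric and satisfies \eqref{ell}, and $(A,\Omega)$ is $(\delta,R)$-layered.
\item[(II)] $w\in\mathcal T_{p,s}$ and $w'\in\mathcal T_{p',s}$ for every $s>2$.
\end{enumerate}
The equivalence remains true if symmetry is dropped from {\rm(I)} and $s>2$ is replaced by $s>1$ in {\rm(II)}.
\end{thm}

\begin{crlr}\label{cor}
For symmetric $A$ and arbitrary misalignment, the conclusion of Theorem~\ref{main} holds, for small $\delta$, in each of the following cases:
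\begin{enumerate}
\item $w=1$ and $(2s_2)'<p<2s_2$, in particular $4/3\le p\le4$;
\item $4/3<p<4$ and $w\in A_{3p/4}\cap RH_{4/(4-p)}$;
\item $\Omega$ is convex or $C^1$, $1<p<\infty$, and $w=d^\alpha$ with $-1<\alpha<p-1$ and $|\alpha+2-p|\le p/2$.
\end{enumerate}
If $\Omega$ is $C^1$ and $-1<\alpha<p-1$, then {\rm(I)} holds for $w=d^\alpha$ only if $|\alpha+2-p|\le p/2$. In particular, it holds for $w=1$ only if $4/3\le p\le4$.
\end{crlr}

Below we use freely the Caccioppoli, De Giorgi--Nash--Moser and Meyers estimates, and Gehring's lemma.

\section{A barrier for the limiting problem}\label{s3}

We recall two known facts. First, if $\bar A$ is a laminate and $\dv(\bar ADv)=0$ in $B_{2r}$, then
\begin{equation}\label{lip}
\sup_{B_r}|Dv|\le\frac cr\Big(\fint_{B_{2r}}v^2\Big)^{1/2};
\end{equation}
see \cite{CKV} and \cite[Lemma 3.3]{BP}.

The second is the boundary Harnack principle. Let $D$ be a Lipschitz graph domain, $z\in\partial D$, and let $X\in D\cap B_r(z)$ have distance comparable to $r$ from $\partial D$. Let $v_1,v_2$ be positive solutions in $D\cap B_{2r}(z)$ of an equation satisfying \eqref{ell}, which vanish on $\partial D\cap B_{2r}(z)$. Then $v_1\le cv_1(X)$ and $v_1/v_1(X)\approx v_2/v_2(X)$ in $D\cap B_r(z)$. See \cite{CFMS} and, for nonsymmetric matrices, \cite[Section 1]{KKPT}.

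In the plane write $I_\rho=(-\rho,\rho)$ and $Q^+_\rho=I_\rho\times(0,\rho)$. The next lemma is a standard consequence of this principle.

\begin{lem}\label{flux}
Let $U>0$ solve $\dv(ADU)=0$ in $Q_{4\rho}^+\subset\R^2$ and vanish on $I_{4\rho}\times\{0\}$. Define its boundary flux $\mu$ by $\int ADU\cdot D\varphi=-\int\varphi\,d\mu$, for test functions vanishing near the other three sides. Then
\[
\sup_{Q_\rho^+}U\approx U(0,\rho)\approx\mu(I_\rho).
\]
\end{lem}

\begin{proof}
Let $G$ be the Green function of $Q^+_{4\rho}$ with pole $(0,3\rho)$. The boundary Harnack principle gives the first relation, and also $U\approx U(0,\rho)G$ in $Q_{2\rho}^+$. A nonnegative solution vanishing on the boundary has nonnegative flux, so the fluxes of these two functions are comparable on $I_\rho$. The flux of $G$ is the elliptic measure of the adjoint operator at the pole, and it gives $I_\rho$ a mass comparable to $1$.
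\end{proof}

\begin{lem}\label{model}
Let $\bar A=a(x\cdot e)$ be a laminate with $a$ smooth and periodic. Let $|N|=1$ and $\kappa=\kappa(\bar A,N)$. There are a unit vector $\tau\perp N$ and a solution $U$ of $\dv(\bar ADU)=0$ in $\Sigma=\{0<x\cdot N<20\}$ such that $0\le U\le1$, $U=0$ on $\{x\cdot N=0\}$, and $U(N/16)\ge1/c$. Moreover, for $0<\rho\le1/4$ the numbers
\[
K_j(\rho)=\rho^{-1}\sup\{U(x):\ 0\le x\cdot N\le4\rho,\ |x\cdot\tau-j\rho|\le4\rho\},\qquad|j|\le2/\rho,
\]
satisfy
\begin{gather}
K_j\le c\rho^{-c_0\kappa},\label{Ka}\\
\rho\sum_jK_j^{s_2}\le c\quad\text{if $a$ is symmetric},\label{Kb}\\
K_j\le c\rho^{\alpha_0-1},\qquad\rho\sum_jK_j\le c.\label{Kc}
\end{gather}
The constants $c$, $c_0$, $s_2>2$ and $\alpha_0\in(0,1)$ depend only on $\nu,L$.
\end{lem}

\begin{proof}
After changing the sign of $e$ if needed, write $N=\cos\theta\,e+\sin\theta\,e^\perp$, with $0\le\theta\le\pi/2$ and $e^\perp$ a unit vector orthogonal to $e$. If $\theta=0$, a multiple of $\int_0^{x\cdot N}(e\cdot a(t)e)^{-1}dt$ has all the required properties.

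Let $\theta>0$ and $\tau=\sin\theta\,e-\cos\theta\,e^\perp$. We seek $U$ as a function of $x_1=x\cdot e$ and $x_2=x\cdot e^\perp$. The equation then involves only the corresponding $2\times2$ block of $a$, so we may assume $n=2$.

The coefficients are periodic in the direction $\tau$. Let $U$ be the periodic solution equal to $0$ on the lower side of $\Sigma$ and to $1$ on the upper side. It is smooth on $\overline\Sigma$. By Hopf's lemma, $DU=kN$ on $\partial\Sigma$ with $k>0$. The boundary H\"older estimate and Harnack's inequality give $U(N/16)\ge1/c$ and the first bound in \eqref{Kc}.

Parametrize the lower side by $x\cdot\tau$. The flux of $U$ there has density $k\,aN\cdot N\approx k$. Lemma~\ref{flux} gives $\int_Ik\le c$ for intervals $I$ of length $2$, and
\begin{equation}\label{Kk}
K_j\le c\fint_{j\rho+I_{4\rho}}k.
\end{equation}
This proves the second bound in \eqref{Kc}.

\emph{Step 1: a quasiregular map.} Put $V=D_2U$ and $W=e\cdot aDU$. Then $|(V,W)|\approx|DU|$. Since $a$ does not depend on $x_2$,
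\[
\dv(aDV)=0,\qquad DW=\big(-(aDV)_2,\ (aDV)_1\big).
\]
The Jacobian of $(V,W)$ is $aDV\cdot DV$, so this map is quasiregular, with distortion controlled by $\nu,L$.

Let $b(t)=e\cdot a(t)N$ and $b_0=b(0)$. Note that
\[
L\sin\theta+b\cos\theta\ge aN\cdot N\ge\nu.
\]
Define $Z=Z_1+iZ_2$ by
\[
Z_1=LV+W\cos\theta,\qquad Z_2=-b_0V+W\sin\theta.
\]
This linear substitution has bounded entries and determinant at least $\nu$. Hence $Z$ is quasiregular with controlled distortion, and $|Z|\approx|DU|$. On $\partial\Sigma$ we have $V=k\sin\theta$ and $W=kb$. Thus $Z_1\ge\nu k$ and $Z_2=k(b-b_0)\sin\theta$ there, and consequently
\begin{equation}\label{sector}
Z_1>0,\qquad|Z_2|\le\frac\kappa\nu Z_1,\qquad0\le V\le\frac{\sin\theta}\nu Z_1
\end{equation}
on $\partial\Sigma$. A quasiregular map is open or constant \cite{AIM}. By periodicity, every linear combination of $V$ and $W$ therefore attains its extrema on $\partial\Sigma$. So \eqref{sector} holds throughout $\Sigma$.

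\emph{Step 2: proof of \eqref{Ka}.} The map $\log Z$ is quasiregular with the same distortion as $Z$, and $|\arg Z|\le\kappa/\nu$. Its two components have comparable gradients, and each solves a uniformly elliptic equation in divergence form \cite[Chapter 16]{AIM}. Apply Caccioppoli's inequality to $\arg Z$, and then Poincar\'e's inequality and local boundedness to $\log|Z|$. This gives $\osc_{\frac12B}\log|Z|\le c\kappa$ for each disc $B\subset\Sigma$.

By \eqref{lip}, $|DU|\le c$ on $\{x\cdot N=1\}$. A chain of discs now yields $|DU|\le c(x\cdot N)^{-c'\kappa}$ for $0<x\cdot N\le1$. If $c'\kappa\le1/2$, integration gives $U\le c(x\cdot N)^{1-c'\kappa}$. Otherwise we use $U\le1$. In both cases \eqref{Ka} holds with $c_0=2c'$.

\emph{Step 3: proof of \eqref{Kb}.} Use coordinates along $\tau,N$, centered at any point of the lower side, and let $t\le1$. Take a cutoff $\zeta\ge0$ supported in $I_{2t}\times I_{2t}$, with $\zeta=1$ on $Q_t^+$ and $|D\zeta|\le c/t$. By symmetry of $a$, the field $VaDU-UaDV$ is divergence free. Hence
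\[
\sin\theta\int_{I_{2t}}\zeta k^2\,aN\cdot N=-\int_{Q_{2t}^+}(VaDU-UaDV)\cdot D\zeta.
\]
Since $V$ is a nonnegative solution, \eqref{lip} and Harnack's inequality give $|DV|\le cV/(x\cdot N)$. By \eqref{sector}, $V\le c\sin\theta\,|DU|$. Thus the factor $\sin\theta$ cancels. Hardy's inequality, Caccioppoli's inequality and Lemma~\ref{flux} give
\[
\int_{I_t}k^2\le\frac ct\int_{Q_{2t}^+}|DU|^2\le\frac ct\sup_{Q_{3t}^+}U^2\le\frac ct\Big(\int_{I_{3t}}k\Big)^2.
\]
By Gehring's lemma there is $s_2>2$ such that $\int_Ik^{s_2}\le c$ on intervals of length $2$. Together with \eqref{Kk} this proves \eqref{Kb}.
\end{proof}

From now on $s_1$ is defined by $1-1/s_1=\alpha_0/\max\{p,p'\}$.

\section{Boundary decay from an argument by perturbation}\label{s4}

In this section and the next we assume the hypotheses of Theorem~\ref{main}. A \emph{null solution} in a ball $B$ is a bounded weak solution $u\in H^1(\Omega\cap B)$ of $\dv(ADu)=0$ such that $\zeta u\in H_0^1(\Omega)$ for all $\zeta\in C_c^\infty(B)$. We extend it by zero outside $\Omega$. For $y\in\partial\Omega$ and $\Gamma\subset\partial\Omega$ put
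\[
E(y,t)=w(B_t(y))\Big(\frac1t\sup_{B_t(y)}|u|\Big)^p,\qquad
S(\Gamma,t)=\sup_Y\sum_{y\in Y}E(y,t),
\]
where $Y$ runs over the $t$-separated subsets of $\Gamma$.

The quantity $S$ is subadditive in $\Gamma$. A maximal $t/20$-separated subset of $\Gamma$ splits into at most $C_n$ subsets that are $t$-separated. Therefore
\begin{equation}\label{cover}
\begin{gathered}
\text{if }S(\Gamma\cap B_{t/20}(z),t')\le\varepsilon E(z,t)\text{ for all }z\in\Gamma,\\
\text{then }S(\Gamma,t')\le C_n\varepsilon\,S(\Gamma,t).
\end{gathered}
\end{equation}

\begin{lem}\label{step}
There are $c_1,\eta>0$ and, for each $\rho\in(0,1/40)$, a number $\delta_1(\rho)>0$ with the following property. Let $z\in\partial\Omega$ and $t\le R$. Suppose that $N,\bar A$ satisfy \eqref{flat} in $B_t(z)$ with $\delta_1$ in place of $\delta$. In case {\rm(a)} suppose that $\kappa(\bar A,N)\le\kappa_0$, and in case {\rm(b)} that $\bar A$ is symmetric. If $u$ is a null solution in $B_t(z)$ and
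\[
\Gamma\subset\{y\in\partial\Omega\cap B_{t/20}(z):\ |(y-z)\cdot N|\le\rho t\},
\]
then $S(\Gamma,\rho t)\le c_1\rho^\eta E(z,t)$.
\end{lem}

\begin{proof}
We take $\delta_1\le\rho$ and normalize so that $t=1$, $z=\delta_1N$ and $\sup_{B_1(z)}|u|=1$. We extend $a$ periodically from a long interval and mollify it. This preserves \eqref{ell} and symmetry, does not increase $\kappa$, and can be done so that the integral in \eqref{flat} is at most $2\delta_1|B_1|$. Let $U,\tau$ be given by Lemma~\ref{model}.

Put $D=B_{1/2}\cap\{x\cdot N>0\}$, so that $\Omega\cap B_{1/2}\subset D$. Let $\tilde A=A$ in $\Omega$ and $\tilde A=\bar A$ elsewhere. Fix a smooth $0\le\varphi\le1$ which vanishes on $B_{1/4}$ and equals $1$ near $\partial B_{1/2}$. Let $v$ and $\bar v$ solve the homogeneous equations in $D$ for $\tilde A$ and $\bar A$, respectively, with boundary values $\varphi$. The weak maximum principle gives $|u|\le v$ in $\Omega\cap B_{1/2}$.

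By the energy inequality and Meyers' estimate for $\bar v$, the right side of
\[
\|D(v-\bar v)\|_{L^2(D)}\le c\|(\tilde A-\bar A)D\bar v\|_{L^2(D)}
\]
is bounded by a constant times a positive power of $\delta_1$. Both functions are uniformly H\"older continuous on $\overline D$. Hence $\sup_D|v-\bar v|\le\rho$ if $\delta_1$ is small. The boundary Harnack principle gives $\bar v\le cU$ in $D\cap B_{1/8}$. Thus
\[
|u|\le cU+\rho\quad\text{in }\Omega\cap B_{1/10}(z).
\]

Let $T_j$ be the tubes in $B_1(z)$ with parameters $2\rho,N,\tau$, and let $K_j=K_j(2\rho)$. For $y\in\Gamma$ the ball $B_\rho(y)$ lies in $\bigcup_jT_j$. If it meets $T_j$, then $\sup_{B_\rho(y)}|u|\le c\rho(1+K_j)$. By bounded overlap,
\begin{equation}\label{Ssum}
S(\Gamma,\rho)\le c\sum_j(1+K_j^p)\,w(T_j).
\end{equation}
Normalize $w(B_1(z))=1$. By \eqref{Ainf}, $\sum_jw(T_j)\le c\rho^\beta$. It remains to bound $\sum_jK_j^pw(T_j)$.

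In case (a), \eqref{Ka} bounds this sum by $c\rho^{\beta-pc_0\kappa_0}\le c\rho^{\beta/2}$.

In case (b), the indices with $K_j\le\rho^{-\beta/(2p)}$ contribute at most $c\rho^{\beta/2}$. Over the remaining indices, \eqref{Kb} gives $\rho\sum K_j^s\le c\rho^{\beta(s_2-s)/(2p)}$. By \eqref{tube2} these contribute at most $c\Lambda\rho^{\beta(s_2-s)/(2s)}$.

In case (c), \eqref{Kc} gives $\sum_jK_j^p\le c\rho^{-p+\alpha_0(p-1)}$, while $w(T_j)\le c\Lambda\rho^{p/s}$. The exponent $p/s-p+\alpha_0(p-1)$ is positive because $s<s_1$.
\end{proof}

Condition \eqref{flat} is one-sided, so the whole boundary need not lie near a hyperplane. However, the points with nearly the same normal do, and they continue to do so over many scales. This is the idea of the next proof.

\begin{lem}\label{decay}
If $\delta$ is small enough, there are $c,\eta_1>0$ such that every null solution $u$ in $B_r(z)$, with $z\in\partial\Omega$ and $r\le R$, satisfies
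\[
\int_{\Omega\cap B_{r/4}(z)\cap\{d\le t\}}\Big(\frac{|u|}d\Big)^pw\le c\Big(\frac tr\Big)^{\eta_1}E(z,r)\qquad(t>0).
\]
\end{lem}

\begin{proof}
Fix $\rho$ with $C_nc_1\rho^\eta\le1/2$. Partition the unit sphere into $M=M(n,\rho)$ sets of diameter at most $\rho$. Choose $J$ with $C_n2^pM2^{-J}\le1/2$, and assume $\delta\le\frac12\rho^{nJ}\delta_1(\rho)$.

First let $u$ be a null solution in $B_t(z)$, $t\le R$, and let $\Gamma\subset\partial\Omega\cap B_{t/20}(z)$. Put $t_j=\rho^jt/2$. For $y\in\Gamma$ take $N_y,\bar A_y$ from Definition~\ref{layered} for the ball $B_{t_0}(y)$. The same $N_y,\bar A_y$ satisfy \eqref{flat} in $B_{t_j}(y)$, with constant $\delta_1$, for all $0\le j<J$.

Split $\Gamma$ into $\Gamma_1,\dots,\Gamma_M$ according to the part of the sphere containing $N_y$. For $y,y'\in\Gamma_i$ we have $(y'-y)\cdot N_y\ge-\delta t_0$ and $(y-y')\cdot N_{y'}\ge-\delta t_0$. Hence
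\[
|(y'-y)\cdot N_y|\le\delta t_0+\rho|y'-y|.
\]
The right side is at most $\rho t_j$ if $|y'-y|<t_j/20$ and $j<J$. So Lemma~\ref{step} applies to $\Gamma_i\cap B_{t_j/20}(y)$, and \eqref{cover} gives $S(\Gamma_i,t_{j+1})\le\frac12S(\Gamma_i,t_j)$. Since $S(\Gamma_i,t_0)\le2^pE(z,t)$, we obtain
\[
S(\Gamma,\vartheta t)\le2^pM2^{-J}E(z,t),\qquad\vartheta=\rho^J/2.
\]
Another use of \eqref{cover} shows that $S(\Gamma,\vartheta t)\le\frac12S(\Gamma,t)$ for every $\Gamma\subset\partial\Omega$ and $t\le R$, provided $u$ is a null solution in $B_t(y)$ for all $y\in\Gamma$.

Now let $u$ be as in the statement, $\Gamma=\partial\Omega\cap B_{r/2}(z)$ and $r_k=\vartheta^kr/2$. Iteration gives $S(\Gamma,r_k)\le c2^{-k}E(z,r)$. The set $B_{r/4}(z)\cap\{r_{k+1}/2\le d<r_k/2\}$ is covered by the balls $B_{r_k}(y)$, with $y$ in a maximal $r_k/2$-separated subset of $\Gamma$. The integral of $(|u|/d)^pw$ over this set is therefore at most $cS(\Gamma,r_k)$. Summation over $k$ finishes the proof.
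\end{proof}

The hypotheses of Theorem~\ref{main} are unchanged when $(A,p,w)$ is replaced by $(A^T,p',w')$. So Lemma~\ref{decay} holds for this triple too.

\section{Gradient estimates in weighted Lebesgue spaces}\label{s5}

We begin in the interior, where the estimates are of known type. The following lemma is a local form of the real-variable arguments in \cite{CP,Sh,AM}.

\begin{lem}\label{real}
Let $w$ satisfy \eqref{Ainf}, and let $q>1$ and $0<p<\beta q$. Let $0\le f\in L^1(3Q_0)$ and $\Phi\ge0$. Suppose that for each dyadic subcube $Q$ of $Q_0$ we have $f\le f_1+f_2$ on $2Q$, where $f_1,f_2\ge0$ and
\[
\fint_{2Q}f_1\le\varepsilon\fint_{3Q}f+\inf_Q\Phi,\qquad
\Big(\fint_{2Q}f_2^q\Big)^{1/q}\le c_2\Big(\fint_{3Q}f+\inf_Q\Phi\Big).
\]
If $\varepsilon\le\varepsilon_0(n,p,q,\beta,\gamma,c_2)$, then
\[
\int_{Q_0}f^pw\le c\,w(Q_0)\Big(\fint_{3Q_0}f\Big)^p+c\int_{Q_0}\Phi^pw.
\]
\end{lem}

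\begin{proof}
For $x\in Q_0$ let $f^*(x)$ be the supremum of $\fint_{3Q}f$ over the dyadic subcubes $Q\ni x$. Let $\lambda>\fint_{3Q_0}f$, $K>1$ and $\varepsilon_0=K^{1-q}$. The set $\{f^*>\lambda\}$ is the union of the maximal dyadic cubes $Q'$ with $\fint_{3Q'}f>\lambda$. The parent $Q$ of such a cube satisfies $\fint_{3Q}f\le\lambda$ and $3Q'\subset2Q$. On $Q'\cap\{f^*>K\lambda\}$ we have $\M(f\chi_{2Q})>K\lambda$, with $\M$ taken over cubes.

If $\Phi\le\varepsilon_0\lambda$ somewhere in $Q'$, the weak $(1,1)$ and $(q,q)$ bounds for $\M$ show that $|Q'\cap\{f^*>K\lambda\}|\le cK^{-q}|Q'|$. By \eqref{Ainf},
\[
w(\{f^*>K\lambda\})\le cK^{-\beta q}w(\{f^*>\lambda\})+w(Q_0\cap\{\Phi>\varepsilon_0\lambda\}).
\]
Choose $K$ with $cK^{p-\beta q}\le1/2$. Multiply by $\lambda^{p-1}$, integrate up to a finite level, absorb, and let the level tend to infinity. Finally use $f\le f^*$ a.e.
\end{proof}

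\begin{lem}\label{int}
Let $\delta$ be small enough. If $u\in H^1(\Omega)$ solves $\dv(ADu)=\dv F+g$ with $F,g$ bounded, then
\[
\|Du\|_{p,w}\le c\big(\|F\|_{p,w}+\|dg\|_{p,w}+\|u/d\|_{p,w}\big).
\]
\end{lem}

\begin{proof}
Cover $\Omega$ by Whitney cubes $Q_0$, with side comparable to $d$, such that the cubes $8Q_0$ have bounded overlap. We take them so small that the concentric ball of radius $10\diam Q_0$ lies in $\Omega$ and has radius at most $R$. On $8Q_0$ we have $g=\dv F_1$, where $F_1$ is the gradient of the Newtonian potential of $g\chi_{8Q_0}$. Since $|F_1|\le c\M(dg\chi_{8Q_0})$ there, it suffices to prove, for $g=0$, that
\begin{equation}\label{loc}
\int_{Q_0}|Du|^pw\le c\int_{8Q_0}\big(|F|^p+|u/d|^p\big)w.
\end{equation}
Fix $q>2$ with $\beta q>p$, $q'<p$ and $w\in A_{p/q'}$.

\emph{Step 1.} Let $3Q\subset8Q_0$, and let $\bar A$ be a laminate with $\fint_{3Q}|A-\bar A|\le c\delta$. Let $\tilde u\in u+H_0^1(3Q)$ and $v\in\tilde u+H_0^1(\frac52Q)$ solve the homogeneous equations for $A$ and $\bar A$, respectively. The energy inequality, Meyers' estimate for $\tilde u$, and \eqref{lip} give, for some $\sigma>0$,
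\[
\fint_{2Q}|D(u-v)|^2\le c\delta^\sigma\fint_{3Q}|Du|^2+c\fint_{3Q}|F|^2,\qquad
\sup_{2Q}|Dv|^2\le c\fint_{3Q}|Du|^2.
\]
Apply Lemma~\ref{real} to $f=|Du|^2$, with weight $1$, exponent $q/2$ in place of $p$, and $\Phi$ a localized maximal function of $c|F|^2$. For small $\delta$ we get
\begin{equation}\label{Lq}
\Big(\fint_Q|Du|^q\Big)^{1/q}\le c\Big(\fint_{\lambda Q}|Du|^2\Big)^{1/2}+c\Big(\fint_{\lambda Q}|F|^q\Big)^{1/q}
\end{equation}
for $\lambda=3$ and then, by covering, for any fixed $\lambda>1$. This holds for every solution in $\lambda Q\subset8Q_0$, and also for $A^T$.

\emph{Step 2.} Let $4Q\subset8Q_0$. Write $u=u_1+u_2$, where $u_1\in H_0^1(4Q)$ solves the equation with datum $F\chi_{3Q}$. If $H$ is bounded and supported in $3Q$, and $v\in H_0^1(4Q)$ solves $\dv(A^TDv)=\dv H$, then $\int Du_1\cdot H=\int_{3Q}F\cdot Dv$. Estimate \eqref{Lq} for $v$ therefore gives
\[
\fint_{3Q}|Du_1|\le c\Big(\fint_{3Q}|F|^{q'}\Big)^{1/q'}.
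\]
The function $u_2$ solves the homogeneous equation in $3Q$. By \eqref{Lq}, Caccioppoli's inequality and local boundedness,
\begin{equation}\label{u2}
\Big(\fint_{2Q}|Du_2|^q\Big)^{1/q}\le\frac c{\diam Q}\inf_{b\in\R}\fint_{3Q}|u_2-b|\le c\fint_{3Q}|Du_2|.
\end{equation}
So Lemma~\ref{real} applies with $f=|Du|$, $\varepsilon=0$ and $\Phi=c\M(|F|^{q'}\chi_{8Q_0})^{1/q'}$.

Taking $Q=2Q_0$ and $b=-\fint_{3Q}u_1$ in \eqref{u2}, we also find
\[
\fint_{3Q_0}|Du|\le c\fint_{6Q_0}|u|/d+c\inf_{Q_0}\Phi.
\]
Now \eqref{loc} follows from the $A_p$ condition and the boundedness of $\M$ on $L^{p/q'}_w$.
\end{proof}

Let $G\ge0$ be the Green function of $-\dv(AD\,\cdot)$ in $\Omega$; see \cite{GW} for $n\ge3$ and \cite{DSK} for $n=2$. For bounded $g$, the $H_0^1$ solution with right side $g$ is $\int G(\cdot,y)g(y)\,dy$. Away from the pole, $G(\cdot,y)$ is a null solution for $A$, and $G(x,\cdot)$ is one for $A^T$.

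\begin{lem}\label{green}
If $\delta$ is small enough, then for all $f,g\ge0$,
\[
\iint_{\Omega\times\Omega}\frac{G(x,y)}{d(x)d(y)}\,g(x)f(y)\,dx\,dy\le c\,\|g\|_{p',w'}\|f\|_{p,w}.
\]
\end{lem}

\begin{proof}
\emph{Step 1.} We first record a rough bound, valid for all $n\ge2$:
\begin{equation}\label{G}
G(x,y)\le c|x-y|^{1-n}\big(|x-y|+d(x)\big).
\end{equation}
Let $r=|x-y|/4$ and $\ell=r+d(x)$, and let $B$ be $B_r(x)$ or $B_r(y)$. Use H\"older's inequality with exponent $2n/(n-1)$, followed by the Sobolev--Poincar\'e inequality in a boundary ball of radius $c\ell$. This gives $\|v\|_{L^2(B)}\le c(r\ell)^{1/2}\|Dv\|_{L^2}$ for $v\in H_0^1(\Omega)$.

If $v$ is the solution with right side $g$ supported in $B_r(y)$, the energy inequality and local boundedness now give $|v(x)|\le cr^{1-n/2}\ell\|g\|_{L^2}$. Hence $\|G(x,\cdot)\|_{L^2(B_r(y))}\le cr^{1-n/2}\ell$. Local boundedness of $G(x,\cdot)$ yields \eqref{G}.

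By \eqref{G}, the part of the double integral where $|x-y|<d(x)/2$ is at most $c\int g\,\M f$. This has the required bound.

\emph{Step 2.} Suppose that $|x-y|\ge d(x)/2$ and $2^k\le|x-y|<2^{k+1}$. Then $2^k\le\diam\Omega$ and $d(x),d(y)\le2^{k+3}$. Put $r_k=2^k\min\{1/100,R/\diam\Omega\}$, and let $Y_k$ be a maximal $r_k/8$-separated subset of $\partial\Omega$.

For $z\in Y_k$ let $h_z$ solve $\dv(ADh_z)=0$ in $\Omega\cap B_{2r_k}(z)$. Its boundary values are those of a smooth function with values in $[0,1]$, which vanishes on $B_{r_k}(z)$ and equals $1$ near $\partial B_{2r_k}(z)$. Then $0\le h_z\le1$, and $h_z$ is a null solution in $B_{r_k}(z)$. By the maximum principle, every null solution $v$ in $B_{3r_k}(z)$ satisfies $|v|\le h_z\sup|v|$ in $\Omega\cap B_{2r_k}(z)$. Define
\[
H_k=\frac{r_k}d\Big(\chi_{\{r_k/8\le d\le2^{k+3}\}}+\sum_{z\in Y_k}h_z\chi_{B_{r_k/4}(z)}\Big)\quad\text{in }\Omega,
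\]
and define $H_k^*$ in the same way from $A^T$.

By \eqref{G}, $G\le c2^{k(2-n)}$ on $B_{4r_k}(x)\times B_{4r_k}(y)$. We apply the comparison above in the first variable if $d(x)<r_k/8$, and then in the second if $d(y)<r_k/8$. This gives
\begin{equation}\label{rank}
\frac{G(x,y)}{d(x)d(y)}\le c2^{-kn}H_k(x)H_k^*(y).
\end{equation}

\emph{Step 3.} Let $\Omega_i=\Omega\cap\{2^{i-1}<d\le2^i\}$, and let $Q$ be a dyadic cube of side $2^k$. Lemma~\ref{decay} and doubling give, for some $\eta_2>0$,
\begin{align*}
\|H_k\chi_{Q\cap\Omega_i}\|_{p,w}&\le c2^{-\eta_2|k-i|}w(Q)^{1/p},\\
\|H^*_k\chi_{5Q\cap\Omega_j}\|_{p',w'}&\le c2^{-\eta_2|k-j|}w'(Q)^{1/p'}.
\end{align*}
Also $w(Q)^{1/p}w'(Q)^{1/p'}\le c|Q|$. By \eqref{rank} and H\"older's inequality, the rest of the double integral is at most
\begin{align*}
c\sum_k\sum_Q\frac1{|Q|}&\int_QH_kg\int_{5Q}H_k^*f\\
&\le c\sum_{k,i,j}2^{-\eta_2(|k-i|+|k-j|)}\sum_Q\|g\chi_{Q\cap\Omega_i}\|_{p',w'}\|f\chi_{5Q\cap\Omega_j}\|_{p,w}\\
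&\le c\sum_{k,i,j}2^{-\eta_2(|k-i|+|k-j|)}\|g\chi_{\Omega_i}\|_{p',w'}\|f\chi_{\Omega_j}\|_{p,w}.
\end{align*}
The inequalities of H\"older and Young for sequences bound the last sum by $c\|g\|_{p',w'}\|f\|_{p,w}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
First let $F$ be bounded, and let $u$ be the $H^1_0$ solution. Take a bounded $g$ with compact support in $\Omega$, and let $v\in H_0^1(\Omega)$ solve $-\dv(A^TDv)=g/d$. Lemma~\ref{green} gives $\|v/d\|_{p',w'}\le c\|g\|_{p',w'}$. Lemma~\ref{int}, applied to $(A^T,p',w')$, then gives $\|Dv\|_{p',w'}\le c\|g\|_{p',w'}$. Since
\[
\int_\Omega\frac ud\,g=\int_\Omega ADu\cdot Dv=\int_\Omega F\cdot Dv,
\]
we obtain $\|u/d\|_{p,w}\le c\|F\|_{p,w}$. Lemma~\ref{int} now yields \eqref{mainest}. As $Du$ and $u/d$ lie in $L^p_w$, cutting off near $\partial\Omega$ and mollifying shows that $u\in W^{1,p}_{0,w}(\Omega)$.

For general $F$, the solutions with data $F\chi_{\{|F|\le k\}}$ converge in $W^{1,p}_{0,w}$ to a solution satisfying \eqref{mainest}. They also converge in $H_0^1$ if $F\in L^2$.

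Finally, let $u\in W^{1,p}_{0,w}$ solve \eqref{P} with $F=0$. For bounded $H$ there is $v\in W^{1,p'}_{0,w'}$ with $\dv(A^TDv)=\dv H$. By density each of $u,v$ is a test function for the equation of the other. So $\int H\cdot Du=\int ADu\cdot Dv=0$, and $u=0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}, cases {\rm(1)--(3)}]
Suppose that every tube satisfies
\[
w(T_j)\le c\rho^{2+\alpha}w(B_r(z))
\]
for some $\alpha\ge-1$. Then \eqref{tube} holds if $p<s$, since there are at most $4/\rho$ tubes. If $p\ge s$, it holds provided $2+\alpha\ge p/s$.

In case (1) we have $\alpha=0$, and we choose $s<s_2$ with $\max\{p,p'\}\le2s$.

In case (3), $d^\alpha\in A_p$ and $w(B_t(y))\approx t^{n+\alpha}$ for $y\in\partial\Omega$. Each tube is covered by $c\rho^{2-n}$ such balls of radius $2\rho r$. So $w\in\mathcal T_{p,2}$ if $2+\alpha\ge p/2$, and $w'\in\mathcal T_{p',2}$ if $2-\alpha/(p-1)\ge p'/2$. These two inequalities amount to $|\alpha+2-p|\le p/2$.

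In case (2) put $q=4/(4-p)$ and $s=2$, so that $q\le m$. H\"older's inequality gives
\[
\|(w(T_j))\|_{\ell^q}\le c(\rho^2r^n)^{p/4}\|w\|_{L^q(B_r(z))}\le c\rho^{p/2}w(B_r(z)).
\]
The condition $w\in A_{3p/4}$ implies $w'\in RH_{4/(4-p')}$, so the same argument applies to $w'$.
\end{proof}

\section{Necessity of the tube condition}\label{s6}

We need the quantitative form of the Helson--Szeg\H{o} and Hunt--Muckenhoupt--Wheeden theorems \cite[Chapters IV and VI]{Ga}. If $g\in A_2(\R)$, then $\log g=\phi+\tilde\psi$, where $\tilde\psi$ is a conjugate function of $\psi$, $\|\phi\|_\infty\le C$ and $\|\psi\|_\infty\le\pi/2-\varepsilon$. The constants $C,\varepsilon>0$ depend only on $[g]_2$.

The next lemma shows that the exponents $2$ and $1$ in Lemma~\ref{model} cannot be raised uniformly in the ellipticity constants.

\begin{lem}\label{build}
Let $s>2$ and $\rho\in(0,1)$. Let $\xi_j\ge0$, $|j|\le2/\rho$, satisfy $\rho\sum_j\xi_j^s\le1$. Then there are a symmetric $2\times2$ matrix $a(x_1)$ and a positive solution $U$ of $\dv(aDU)=0$ in $\{x_2>0\}$, vanishing on $\{x_2=0\}$, such that $U(0,1)\le c$ and
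\begin{equation}\label{lower}
U(x)\ge\rho\xi_j/c\qquad\text{if }|x_1-j\rho|\le3\rho,\quad\rho/4\le x_2\le2\rho.
\end{equation}
The constant $c$ and the ellipticity constants of $a$ depend only on $s$. If only one $\xi_j$ is nonzero, the same holds for every $s>1$ with a possibly nonsymmetric $a$.
\end{lem}

\begin{proof}
Put $\xi=\sum_j\xi_j\chi_{[j\rho,(j+1)\rho)}$ and $k=(\M(1+\xi^s))^{1/s}$. This function is bounded, $k\ge1$, and $k\ge\xi_j/c$ within distance $5\rho$ of $j\rho$. The weak $(1,1)$ inequality gives $\int_{-1}^1k\le c$. Since $2/s<1$, the theorem of Coifman and Rochberg \cite{CR} gives $\fint_Ik^2\le c\inf_Ik^2$ for all intervals $I$.

Let $\omega(t)=\int_0^tk$ and $g=k\circ\omega^{-1}$. Then
\[
\fint_{\omega(I)}g=\frac{\int_Ik^2}{\int_Ik}\le c\inf_{\omega(I)}g,
\]
so $[g]_2\le c$. Write $\log g=\phi+\tilde\psi$ as above. The function $\psi+i\tilde\psi$ extends to a bounded holomorphic function in the upper half-plane. Define $\Psi$ there by $\Psi'=\exp(i(\psi+i\tilde\psi))$.

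We have $\operatorname{Re}\Psi'\ge|\Psi'|\sin\varepsilon$, and $|\Psi'|$ is bounded above and away from zero. So $\Psi$ is a bi-Lipschitz conformal map onto the region above a Lipschitz graph. On $\R$ we have $|\Psi'|g=e^\phi\approx1$. The map
\[
\Theta(x_1,x_2)=\Psi(\omega(x_1))+ix_2
\]
sends the half-plane onto the same region. Its differential depends only on $x_1$, with $D_2\Theta=i$ and $|D_1\Theta|\approx\operatorname{Re}D_1\Theta\approx1$. Hence
\[
a=(\det D\Theta)(D\Theta)^{-1}(D\Theta)^{-T}
\]
is a symmetric laminate whose ellipticity constants depend only on $s$.

The function $U=\operatorname{Im}(\Psi^{-1}\circ\Theta)$ is a positive solution vanishing on the boundary. By a change of variables, its boundary flux is $d\omega=k\,dx_1$. Lemma~\ref{flux} gives $U(x)\approx\int_{x_1-x_2}^{x_1+x_2}k$, which proves both bounds.

For the last assertion we use the example of \cite{KKPT}. Let $\lambda=1-1/s$ and $h=\cot(\lambda\pi/2)$, and put
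\[
a=\begin{pmatrix}1&h\sgn x_1\\-h\sgn x_1&1\end{pmatrix},\qquad U=\operatorname{Im}(|x_1|+ix_2)^\lambda.
\]
The function $U$ is harmonic in each quadrant, and $(aDU)_1$ vanishes on both sides of $\{x_1=0\}$. So $U$ is a solution. Translate by $j\rho$ in $x_1$, and note that $\rho\xi_j\le\rho^\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{char}]
That (II) implies (I) follows from Theorem~\ref{main}, after decreasing $R$ if necessary.

Assume (I). The class of matrices is closed under transposition, so by duality (I) also holds for $(p',w')$. It is thus enough to prove $w\in\mathcal T_{p,s}$. In the symmetric case fix $s>2$. In the general case it suffices to take $1<s\le p$, and then to test \eqref{tube2} on sequences with one nonzero term.

Let $z\in\partial\Omega$, and let $\tau'$ be a unit tangent vector at $z$. Choose coordinates with $z=0$, $\tau'=e_1$ and inner normal $e_n$. In a ball $B_{r_0}$ the domain is given by $x_n>\varphi(x')$, where $\varphi\in C^1(\R^{n-1})$, $\varphi(0)=0$ and $|D\varphi|\le1/10$. Both $r_0$ and the modulus of continuity of $D\varphi$ depend only on $\Omega$. For $r\le r_0/100$ consider the slabs
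\[
P_j=\{x\in B_r:\ d(x)<\rho r,\ j\rho r\le x_1<(j+1)\rho r\}.
\]

Take $\xi_j,a,U$ as in Lemma~\ref{build}. Let $\hat a(x_1)$ act as $a(x_1/r)$ in the $(x_1,x_n)$-plane and as the identity on its orthogonal complement. Put $\Xi(x)=(x',x_n-\varphi(x'))$ and
\[
A=(D\Xi)^{-1}\hat a(x_1)(D\Xi)^{-T},\qquad u_0(x)=rU\Big(\frac{x_1}r,\frac{x_n-\varphi(x')}r\Big).
\]
Then $\dv(ADu_0)=0$ in $\Omega\cap B_{r_0}$, and the ellipticity constants of $A$ depend only on $s$. Freezing $D\Xi$ turns $A$ into a laminate. So $(A,\Omega)$ is $(\delta,R)$-layered for the $\delta$ of (I), with $R$ depending only on $\delta,s,\Omega$.

Let $\zeta$ be continuous, equal to $1$ on $(-\infty,10]$, linear on $[10,13]$, and zero beyond. Define
\begin{equation}\label{F}
F=\zeta(|x'|/r)\,\zeta\big((x_n-\varphi(x'))/r\big)\,e_n\quad\text{in }\Omega\cap B_{r_0},
\end{equation}
and $F=0$ elsewhere. Then $|F|\le\chi_{B_{30r}}$ and $\dv F\le0$ in $\Omega$. Moreover, $\dv F=0$ in $\Omega\cap B_{8r}$, and $\dv F=-1/(3r)$ in $B_r(\frac{23}2re_n)$.

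The solution $u$ of \eqref{P} is thus a nonnegative supersolution. The interior lower bound for the Green function and the weak Harnack inequality give $u(re_n)\ge r/c$. Since $u_0(re_n)\le cr$, the boundary Harnack principle yields
\begin{equation}\label{uu0}
u\ge u_0/c\quad\text{in }\Omega\cap B_{3r}.
\end{equation}

Let $x\in P_j$, and let $y$ be a nearest boundary point. By \eqref{lower} and \eqref{uu0}, $u\ge\rho r\xi_j/c$ on a fixed portion of $B_{\rho r}(y)$. The zero extension of $u$ vanishes on another fixed portion. Poincar\'e's inequality gives $\M(|Du|)(x)\ge\xi_j/c$. Hence, by (I) and doubling,
\[
\sum_j\xi_j^pw(P_j)\le c\int_\Omega|Du|^pw\le c\int_\Omega|F|^pw\le c\,w(B_r).
\]
This is equivalent to $\|(w(P_j))\|_{\ell^m}\le c\rho^{p/s}w(B_r)$.

Finally, let $N,\tau$ be any orthonormal pair. Their span contains a unit tangent vector $\tau'$ at $z$. Each tube $T_j$ is covered by at most four of the slabs associated with $\tau'$. Since the tubes are disjoint and $m\ge1$, we get $\|(w(T_j))\|_{\ell^m}\le4\|(w(P_j))\|_{\ell^m}$. Thus $w\in\mathcal T_{p,s}$.
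\end{proof}

To finish the proof of Corollary~\ref{cor}, let $w=d^\alpha$ and let $N$ be the normal at $z$. For fixed $\rho$ and small $r$ we have $w(T_0)\approx\rho^{2+\alpha}w(B_r(z))$. So (II) forces $2+\alpha\ge p/2$, and likewise $2-\alpha/(p-1)\ge p'/2$.

\begin{rem}\label{ex}
1. The same computation shows that, without symmetry, the only admissible power of the distance is $d^{p-2}$.

2. The failure for $p>4$ occurs already for a single two-layer matrix, by the classical corner singularity (compare \cite{EKRS,DK2}). For $h>0$ take $\Theta=x_1+i(x_2-h|x_1|)$. This gives
\[
a=\begin{pmatrix}1&h\sgn x_1\\h\sgn x_1&1+h^2\end{pmatrix},\qquad U=\operatorname{Re}(-i\Theta)^{\lambda_h},\qquad\lambda_h=\frac\pi{\pi+2\arctan h}.
\]
Let $\Omega$ be convex and equal to $\{x_n>0\}$ near the origin. With the bounded datum \eqref{F}, inequality \eqref{uu0} and Hardy's inequality show that $Du\notin L^p$ for $p\ge2+\pi/\arctan h$. This number tends to $4$ as $h\to\infty$.

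3. The misalignment in this example is at most $2h$. Letting $h\to0$, we see that for $w=1$ the order $1/p$ of $\kappa_0$ in Theorem~\ref{main}(a) is optimal as $p\to\infty$.
\end{rem}

\section{Morrey regularity of the weak solution}\label{s7}

The Morrey space $L^{p,\lambda}(\Omega)$ is defined by the norm
\[
\|f\|_{L^{p,\lambda}}^p=\sup_{x_0\in\Omega,\ t>0}t^{-\lambda}\int_{\Omega\cap B_t(x_0)}|f|^p.
\]
As in \cite[Section 6]{BP}, a suitable choice of weights leads to estimates in this space.

\begin{thm}
Let $4/3\le p\le4$ and $0\le\lambda\le n-p/2$. There is $\delta=\delta(n,\nu,L,p,\lambda)>0$ with the following property. If $A$ is symmetric and $(A,\Omega)$ is $(\delta,R)$-layered, then the $W_0^{1,p}$ solution of \eqref{P} satisfies
\[
\|Du\|_{L^{p,\lambda}}\le c\|F\|_{L^{p,\lambda}}.
\]
If $F\in L^{p,\lambda}$ and $p+\lambda>n$, then $u\in C^{0,1-(n-\lambda)/p}(\overline\Omega)$.
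\end{thm}

\begin{proof}
Fix $s\in(2,s_2)$ and $\mu\in(\lambda,n-p/s)$. Let $w(x)=(t+|x-x_0|)^{-\mu}$, which lies in $A_p$ uniformly in $t$ and $x_0$. Since $\sup_Bw'\le c\fint_Bw'$ on every ball and $p'\le4$, the proof of Corollary~\ref{cor}(1) gives $w'\in\mathcal T_{p',s}$.

Let $\Pi$ be an affine subspace of codimension greater than $p/s$. We claim that
\[
\int_{B_r(z)}\operatorname{dist}(x,\Pi)^{-p/s}w\,dx\le cr^{-p/s}w(B_r(z)).
\]
If $t+|z-x_0|\ge4r$, this holds because $w$ is comparable to a constant on the ball. Otherwise $B_r(z)\subset B_{5r}(x_0)$ and $w(B_r(z))\ge r^{n-\mu}/c$. The claim then follows by summing over dyadic annuli around $x_0$, since $\mu+p/s<n$.

If $p\ge s$, we apply the claim in codimension $2>p/s$ and get $w(T_j)\le c\rho^{p/s}w(B_r(z))$. If $p<s$, we apply it in codimension $1$ and get the same bound for $\sum_jw(T_j)$. Thus $w\in\mathcal T_{p,s}$ with uniform constants. Theorem~\ref{main}(b) gives
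\[
\int_{\Omega\cap B_t(x_0)}|Du|^p\le ct^\mu\int_\Omega|F|^pw\le ct^\lambda\sum_{k\ge0}2^{k(\lambda-\mu)}\|F\|^p_{L^{p,\lambda}}.
\]
The last assertion follows from Morrey's growth theorem, applied to the zero extension of $u$.
\end{proof}

The endpoint $\lambda=n-p/2$ gives $u\in C^{0,1/2}(\overline\Omega)$. No larger $\lambda$ is possible for all $\nu,L$, because $\lambda_h\to1/2$ as $h\to\infty$ in Remark~\ref{ex}.

\end{document}
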